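\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ol}{\overline}
\newcommand{\calP}{\mathcal P}
\newcommand{\calN}{\mathcal N}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\begin{document}
\title[Algebraic approximation along a submanifold]{Algebraic approximation in families and along a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two sets containing a submanifold $X$ of $\R^n$ are $s$-equivalent along $X$ if their traces on the normal spheres of radius $r$ lie at Hausdorff distance $o(r^s)$. We determine which closed semialgebraic sets are, for every $s$, $s$-equivalent to an algebraic set along a nonsingular algebraic set $X$. This settles a problem of Ferrarotti, Fortuna and Wilson on normal cones. The key is a global theorem: a closed semialgebraic set which is nowhere dense in the fibers of a Nash submersion can be approximated in all the fibers at once by one algebraic set, with any prescribed semialgebraic precision and without changing the dimension of any fiber. We also approximate semianalytic sets along a linear subspace, preserving dimension, by analytic families of algebraic sets.
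\end{abstract}

\maketitle

\section{Introduction}

Ferrarotti, Fortuna and Wilson \cite{FFW-SNS} call two subanalytic germs $s$-equivalent when their traces on the sphere of radius $r$ are within $o(r^s)$ of each other. In \cite{FFW-normal} they extended this comparison from a point to a submanifold $X$, the natural setting for non-isolated singularities.

The basic problem is to recognize the sets that have an algebraic representative for every $s$. At a point the following is known:

\noindent
- a closed semialgebraic cone of positive codimension is the tangent cone of an algebraic set \cite{FFW-cones};\\
- a closed semialgebraic germ \cite{FFW-SNS}, or even a closed semianalytic germ \cite{FFW-semi}, of positive codimension is $s$-equivalent to an algebraic germ, which can be taken of the same dimension \cite{FFW-dim};\\
- for an analytic germ one can also preserve the topological type \cite{BKPR}.

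Along a submanifold there is an obstruction: a semianalytic normal cone need not be $1$-equivalent to a semialgebraic set \cite{FFW-normal}. The introduction of \cite{FFW-semi} leaves open whether every \emph{semialgebraic} normal cone along a linear subspace has algebraic approximations of all orders. We know of no later work on this question.

Here we solve the problem for every closed semialgebraic set $A$ and every nonsingular algebraic set $X\subseteq A$. Approximations of all orders exist if and only if, near $X$, the interior points of the traces of $A$ on the normal spheres lie in an algebraic set contained in $A$ (Theorem \ref{criterion}). The approximation is then uniform along $X$ and preserves the dimension of each trace. For a normal cone the condition says that every fiber with interior points is the whole normal space, and that these fibers lie exactly over an algebraic subset of $X$ (Theorem \ref{cones}). So the answer is positive whenever the fibers have positive codimension, for instance along a Whitney stratum of a set of positive codimension. It is negative for some cones of codimension one.

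We take the question from \cite{FFW-semi}, which does not repeat the definition of \cite{FFW-normal}, and we do not rely on the latter paper. We give our own definitions and treat three versions: uniform in the normal slices, one slice at a time, and a weak one which ignores the slices. For cones the first two have the same answer. In the weak sense every closed semialgebraic set of positive codimension can be approximated. In particular every closed semialgebraic cone of positive codimension along a linear subspace is the normal cone of an algebraic set of the same dimension.

These results come from a global theorem with parameters (Theorem \ref{relative}). Outside an algebraic set $Z$, consider a Nash submersion and a closed semialgebraic set $A$ with nowhere dense fibers. Then one algebraic set approximates all the fibers of $A$ and has fibers of the same dimensions. The error can be required to vanish to any order along $Z$ and at infinity, and the fibers of $A$ need not vary continuously. Without parameters, Hausdorff approximation of compact semialgebraic sets by algebraic ones goes back to Br\"ocker \cite{Br}.

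For semianalytic sets, the obstruction of \cite{FFW-normal} disappears if the equations are allowed to be analytic along $X$ while remaining polynomial in the normal variables. We prove this one slice at a time (Theorem \ref{an-pointwise}) and in the weak sense (Theorem \ref{an-weak}), and we show that the uniform version is false. When $X$ is a point, either theorem gives a new proof of the main results of \cite{FFW-semi} and \cite{FFW-dim}.

The difficulty with parameters is that the set $U$ of points close to $A$ \emph{within their own fiber} is not a neighborhood of $A$. For instance, relaxing the equation $y^2=x$ creates points over $x<0$, where the fibers must stay empty. We therefore work with a presentation of $U$ itself. Its basic pieces cut each short arc of a fiber into a bounded number of parts. A pigeonhole argument then gives finitely many algebraic subsets of $U$ which together meet all the relevant arcs. Their equations use the polynomials introduced by Pecker \cite{P} in order to write a semialgebraic set as a projection from one dimension higher; we replace the extra variable by a suitable function. The combination of \L ojasiewicz' inequality with truncation and the intermediate value theorem comes from \cite{FFW-SNS,FFW-germs,FFW-semi,FFW-dim}.

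Two questions remain. One is whether a Whitney stratum of $A$ can be kept as a Whitney stratum of the approximating set. The other is to describe the semianalytic sets which have truly algebraic approximations along $X$; we only obtain a sufficient condition (Remark \ref{nash}).

\section{Basic notions and preliminary results}

We write $O$ for the origin, $B(z,t)$ and $\ol B(z,t)$ for open and closed balls, and $V(f)$ for the zero set of $f$. We set $\dim\emptyset=-1$. The Hausdorff distance is denoted by $D$, with $D(\emptyset,\emptyset)=0$ and $D(\emptyset,K)=\infty$ for $K\neq\emptyset$.

Let $X\subset\R^n$ be a nonsingular algebraic set of dimension $m$ and codimension $k\geq1$, and let $\rho(z)=d(z,X)$. Fix a tubular neighborhood
$$T=\{x+v\ |\ x\in X,\ v\perp T_xX,\ \|v\|<\tau(x)\},$$
where $\tau$ is a positive Nash function, on which the nearest point map $\xi(x+v)=x$ is a Nash submersion \cite[\S 8.9]{BCR}. The \emph{normal spheres}
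$$S(x,r)=\{z\in T\ |\ \xi(z)=x,\ \rho(z)=r\},\qquad 0<r<\tau(x),$$
are the fibers of the Nash map $(\xi,\rho)$, which has constant rank on $T\setminus X$. When $X$ is linear we write $\R^n=\R^m\times\R^k$, $z=(x,y)$, $X=\{y=O\}$ and $A_x=\{y\ |\ (x,y)\in A\}$.

\begin{defi}\label{def}
Let $A$ and $B$ be closed subanalytic sets containing $X$, and let $s\geq1$. We say that $A$ and $B$ are
\begin{enumerate}
\item $s$-equivalent along $X$ if, as $r\to0$,
$$D(A\cap S(x,r),B\cap S(x,r))=o(r^s)$$
uniformly for $x$ in compact subsets of $X$;
\item pointwise $s$-equivalent along $X$ if this estimate holds for each fixed $x\in X$;
\item weakly $s$-equivalent along $X$ if $d(z,B)=o(\rho(z)^s)$ as $z\in A\setminus X$ tends to any point of $X$, and the same holds with $A$ and $B$ exchanged.
\end{enumerate}
\end{defi}

The first condition implies the other two. For $X=\{O\}$ it is the usual relation $A\sim_sB$, which can be tested as follows.

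\begin{prop}\label{horn}\textup{(\cite{FFW-germs})}
Two closed subanalytic sets $A,B$ containing $O$ satisfy $A\sim_sB$ if and only if there is $\sigma>s$ such that, near $O$, we have $d(z,B)\leq\|z\|^\sigma$ on $A$ and $d(z,A)\leq\|z\|^\sigma$ on $B$.
\end{prop}

We use freely the standard properties of semialgebraic and globally subanalytic sets \cite{BCR,BM,vdD}: curve selection, definable choice, Hardt's triviality theorem and the fiber dimension formula. In a semialgebraic family the number of connected components is bounded, and the components again form a semialgebraic family. By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, a closed semialgebraic set is a finite union of sets $\{g_1\geq0,\dots,g_l\geq0\}$ with polynomial $g_i$. The same holds locally for closed semianalytic sets, with analytic $g_i$ \cite[\S 2]{BM}.

We need two further known facts. The first is Noether normalization, applied to the smallest analytic germ containing a semianalytic one.

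\begin{prop}\label{noether}\textup{(\cite[\S 2]{BM}, \cite{N})}
Let $A$ be a semianalytic germ at $O\in\R^n$ of dimension $d$. There are linear coordinates $(w,\zeta)\in\R^d\times\R^{n-d}$ and monic polynomials $\chi_i\in\R\{w\}[\zeta_i]$, $i=1,\dots,n-d$, which vanish on $A$.
\end{prop}

\begin{prop}\label{uniform}\textup{(\cite[Proposition 5.2]{Mi})}
Let $h\colon B\times(0,r_0)\to[0,\infty)$ be globally subanalytic. There is $\alpha$ such that, for each $b\in B$, either $h(b,r)=0$ for all small $r$, or $h(b,r)>r^\alpha$ for all small $r$. How small $r$ must be may depend on $b$.
\end{prop}

\begin{notation}\label{Omega}
Let $Z\subseteq\R^n$ be an algebraic set, possibly empty, and let $\Omega=\R^n\setminus Z$. A function on $\Omega$ is regular if it is a quotient of polynomials whose denominator has no zero in $\Omega$. A set $Y\subseteq\Omega$ is algebraic in $\Omega$ if $Y\cup Z$ is algebraic. We fix a polynomial $f_Z\geq0$ with zero set $Z$ and put
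$$\omega(z)=\frac{f_Z(z)}{(1+f_Z(z))(1+\|z\|^2)}.$$
\end{notation}

A finite union of zero sets of regular functions is algebraic in $\Omega$. The function $\omega$ is regular, $0<\omega<1$ on $\Omega$, and $\{\omega\geq t\}$ is a compact subset of $\Omega$ for each $t>0$. This gives a form of \L ojasiewicz' inequality which does not require continuity.

\begin{lem}\label{Loj}
Let $A$ be semialgebraic and closed in $\Omega$. Let $\varphi\colon A\to(0,\infty)$ be semialgebraic and locally bounded away from $0$. Then $\varphi>c\,\omega^N$ on $A$ for some $c>0$ and some positive integer $N$.
\end{lem}
\begin{proof}
For $0<t\leq1$ let $\mu(t)=\inf(\{\varphi(a)\ |\ a\in A,\ \omega(a)\geq t\}\cup\{1\})$. This function is semialgebraic and non-decreasing, and it is positive by compactness. Hence $\mu(t)>ct^N$ for suitable $c$ and $N$. Finally $\varphi(a)\geq\mu(\omega(a))$.
\end{proof}

The next lemma is due to Pecker. We include the short proof of the properties we use.

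\begin{lem}\label{pecker}\textup{(\cite{P})}
For each $l\geq1$ there are a polynomial $P(u,t)$ on $\R^l\times\R$, monic in $t$, and a continuous function $\theta\colon[0,\infty)^l\to[0,\infty)$ such that:
\begin{enumerate}
\item if $P(u,t)=0$ for some real $t$, then $u\in[0,\infty)^l$;
\item if $u\in[0,\infty)^l$, then $P(u,\theta(u))=0$ and $\theta(u)^2\leq2(u_1+\dots+u_l)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma(u)$ be the sum of the coordinates of $u$. For $u\in\R^{l+1}$ define $a(u)\in\R^l$ by $a_j(u)=u_{j+1}(u_1+\dots+u_j)$. Put
$$P_1(u,v)=v-u_1,\qquad P_{l+1}(u,v)=P_l\big(a(u),(v-\Sigma(u))^2\big).$$
We claim that $P_l(u,v)=0$ and $v\geq0$ imply that all $u_i\geq0$ and that $v\leq2\Sigma(u)$. This is clear for $l=1$. If $P_{l+1}(u,v)=0$ and $v\geq 0$, then by induction all $a_j(u)\geq0$ and
$$(v-\Sigma(u))^2\leq2\Sigma(a(u))=\Sigma(u)^2-\|u\|^2,$$
that is, $v^2+\|u\|^2\leq2v\Sigma(u)$. If $v=0$, then $u=O$. Otherwise $0<v\leq2\Sigma(u)$. The inequalities $a_j(u)\geq0$ force every non-zero $u_i$ to have the sign of the first non-zero one, and this sign is positive because $\Sigma(u)>0$. The claim follows.

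On the orthant, the formulas $v_1=u_1$ and $v_{l+1}(u)=\Sigma(u)+\sqrt{v_l(a(u))}$ define continuous non-negative roots $v_l$ of $P_l$. Take $P(u,t)=P_l(u,t^2)$ and $\theta=\sqrt{v_l}$.
\end{proof}

To control dimensions we need general position with respect to all the members of a family simultaneously. Let $\calP_\delta$ be the space of polynomials on $\R^n$ of degree at most $\delta$.

\begin{lem}\label{generic}
Let $\{\Gamma_b\}_{b\in\R^p}$ be a semialgebraic family of subsets of $\R^n\times\R$ of dimension at most $e$, where $e\geq1$. Then every $q\in\calP_p$ outside a set of measure zero satisfies
$$\dim\{z\ |\ (z,q(z))\in\Gamma_b\}<e\qquad\mbox{for all }b\in\R^p.$$
\end{lem}
\begin{proof}
Suppose that for some $q$ and $b$ this set has dimension $e$. Then its image under some coordinate projection $L\colon\R^n\to\R^e$ has interior points. The points $v\in\R^e$ for which $\Gamma_b^v=\Gamma_b\cap(L^{-1}(v)\times\R)$ is infinite form a set of dimension less than $e$. Hence there are distinct $v_0,\dots,v_p\in\Q^e$ such that each $\Gamma_b^{v_i}$ is finite and meets the graph of $q$.

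There are only countably many choices of $L,v_0,\dots,v_p$; fix one. The tuples $(b,z_0,t_0,\dots,z_p,t_p)$ such that each $\Gamma_b^{v_i}$ is finite and contains $(z_i,t_i)$ form a semialgebraic set of dimension at most $p$. In each tuple the $z_i$ are distinct, so the $p+1$ affine conditions $q(z_i)=t_i$ on $q\in\calP_p$ are independent. The polynomials satisfying them for some tuple therefore form a semialgebraic set of dimension at most $p+\dim\calP_p-(p+1)$, which has measure zero.
\end{proof}

The last lemma of this section will give the necessity of our criterion.

\begin{lem}\label{porous}
For all $\delta\geq 1$ and $k\geq2$ there is $\kappa>0$ with the following property. Let $S\subset\R^n$ be a round sphere of dimension $k-1$ and radius $r$, and let $f\in\calP_\delta$ be not identically zero on $S$. Then for $z\in S$ and $0<t\leq r$, the cap $S\cap B(z,t)$ contains a point at distance at least $\kappa t$ from $V(f)\cap S$.
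\end{lem}
\begin{proof}
Let $\psi\colon\R^{k-1}\to S$ be the inverse stereographic projection with $\psi(O)=z$, precomposed with the homothety of ratio $t/4r$. On $\ol B(O,2)$ we have
$$\tfrac25\,t\,\|v-v'\|\leq\|\psi(v)-\psi(v')\|\leq\tfrac12\,t\,\|v-v'\|.$$
The zeros of $f\circ\psi$ are those of a non-zero polynomial $\tilde f$ of degree at most $2\delta$. Let $v_0$ maximize $|\tilde f|$ on $\ol B(O,1)$. By the equivalence of norms, $\|\nabla\tilde f\|\leq C|\tilde f(v_0)|$ on $\ol B(O,2)$, where $C>1$ depends only on $\delta$ and $k$. Thus $\tilde f$ has no zero in $B(v_0,1/C)$. The point $\psi(v_0)$ works with $\kappa=2/(5C)$.
\end{proof}

\section{Approximation in the fibers of a submersion}

We keep Notation \ref{Omega}. Given a map $\pi$, we write $E_b=E\cap\pi^{-1}(b)$. The following lemma is the central step. It places an algebraic set inside a closed semialgebraic set so as to meet every member of a family of connected subsets.

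\begin{lem}\label{cut}
Let $U$ be semialgebraic and closed in $\Omega$, and let $\pi\colon U\to\R^p$ be a semialgebraic map whose fibers have dimension at most $1$. Let $\{C_a\}$ be a semialgebraic family of connected subsets of $U$. Assume that a regular function $F$ on $\Omega$ satisfies $F(C_a)\supseteq[0,1]$ for all $a$. Then there is a set $Y\subseteq U$, algebraic in $\Omega$, which meets every $C_a$ and whose fibers $Y_b$ are finite.
\end{lem}
\begin{proof}
By the finiteness theorem applied to $U\cup Z$, the set $U$ is a finite union of sets
$$U_j=\{z\in\Omega\ |\ u_j(z)\in[0,\infty)^l\}$$
with $u_j\colon\Omega\to\R^l$ regular. Dividing $u_j$ by a positive polynomial, we may assume that the absolute values of its components have sum at most $1/2$. With $P$ and $\theta$ as in Lemma \ref{pecker}, we then have $0\leq\theta\circ u_j\leq1$ on $U_j$.

There is an integer $\nu$ such that, for every $a$, the sets $C_a\cap U_j$ have at most $\nu$ connected components altogether. Put $G_i=12\nu F-4i-2$ for $i=0,\dots,3\nu-1$. Let $q\in\calP_p$ be so small that $\tilde q=q/(1+\|z\|^2)^p$ satisfies $|\tilde q|\leq1$ on $\R^n$. Define
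$$Y_{ij}=\{z\in\Omega\ |\ P\big(u_j(z),\,G_i(z)-\tilde q(z)\big)=0\},\qquad Y=\bigcup_{i,j}Y_{ij}.$$
The set $Y$ is algebraic in $\Omega$, and $Y_{ij}\subseteq U_j$ by Lemma \ref{pecker} (1).

Fix $a$. The images under $F$ of the components of the sets $C_a\cap U_j$ are at most $\nu$ intervals, and they cover $[0,1]$. So for some $j$ and some component $K$ of $C_a\cap U_j$, the interval $F(K)\cap[0,1]$ has length at least $1/\nu$. It therefore contains $[\frac i{3\nu},\frac{i+1}{3\nu}]$ for some $i$, which means that $G_i(K)\supseteq[-2,2]$. The continuous function $G_i-\tilde q-\theta\circ u_j$ on $K$ is negative where $G_i=-2$ and non-negative where $G_i=2$. Hence it vanishes at some point of $K$, and this point belongs to $Y_{ij}\cap C_a$.

It remains to choose $q$. Since $P$ is monic in its last variable, the sets
$$\Gamma_b^{ij}=\Big\{(z,t)\in\pi^{-1}(b)\times\R\ \Big|\ P\Big(u_j(z),\,G_i(z)-\frac t{(1+\|z\|^2)^p}\Big)=0\Big\}$$
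have dimension at most $1$. By Lemma \ref{generic}, for almost every $q$ all the fibers of all the $Y_{ij}$ are finite.
\end{proof}

\begin{teo}\label{relative}
Let $M\subseteq\Omega$ be a Nash submanifold of $\R^n$, and let $\pi\colon M\to\R^p$ be a Nash map of constant rank, with fibers of dimension $e$. Let $A\subseteq M$ be semialgebraic and closed in $\Omega$, with $\dim A_b<e$ for all $b$. Let $\varepsilon\colon A\to(0,\infty)$ be continuous and semialgebraic. Then there is a set $Y\subseteq M$, algebraic in $\Omega$, such that for every $b\in\R^p$:
\begin{enumerate}
\item each ball $\ol B(a,\varepsilon(a))$ with $a\in A_b$ meets $Y_b$;
\item these balls cover $Y_b$;
\item $\dim Y_b=\dim A_b$.
\end{enumerate}
In particular $\pi(Y)=\pi(A)$ and $\dim Y=\dim A$.
\end{teo}
\begin{proof}
If the conclusion holds for finitely many sets $A$, then it holds for their union. We argue by induction on $e$. For $e=0$ the set $A$ is empty.
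\smallskip

\emph{The case $e=1$.} Here each $A_b$ is finite. By the finiteness theorem we may assume that $A=\{z\in\Omega\ |\ g_1(z)\geq0,\dots,g_l(z)\geq0\}$ with polynomial $g_i$. The function $g=\max_i(-g_i)$ is then positive on $\Omega\setminus A$.

The set $Z'=Z\cup(\ol M\setminus M)$ is closed and disjoint from $A$. Decreasing $\varepsilon$, we may assume that $\varepsilon(a)\leq\min\{1,\frac12d(a,Z')\}$. Let
$$U=\{z\in M\ |\ \exists\,a\in A:\ \pi(a)=\pi(z),\ \|z-a\|\leq\varepsilon(a)\}.$$
This semialgebraic set is closed in $\Omega$. Indeed, let $z_i\in U$ converge to $z\in\Omega$, and let $a_i\in A$ be corresponding points. Passing to a subsequence, $a_i\to a\in A\cup Z$. If $a\in Z$, then $\varepsilon(a_i)\to0$ and $z=a$, which is excluded. So $a\in A$ and $\|z-a\|\leq\varepsilon(a)$. Hence $z\notin Z'$, so that $z\in M$ and $\pi(z)=\pi(a)$.

For $a\in A$ let $C_a$ be the connected component of $a$ in
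$$\{z\in M_{\pi(a)}\ |\ \|z-a\|<\varepsilon(a),\ \omega(z)<2\omega(a)\}.$$
The $C_a$ form a semialgebraic family of connected subsets of $U$. Put $\varphi(a)=\sup_{C_a}g$.

We check that $\varphi$ is bounded below by a positive constant near any $a_0\in A$. By the rank theorem, $M$ has local coordinates $(v,t)$ centered at $a_0$, with $t\in\R$, in which the fibers of $\pi$ are given by $v=\mbox{const}$. Choose $t_0>0$ so small that the segment $\{O\}\times[0,t_0]$ satisfies the two strict inequalities defining $C_{a_0}$. Since $A_{\pi(a_0)}$ is finite, we may also require $g(O,t_0)>0$. By continuity, for $a=(v,t)\in A$ near $a_0$ the segment $\{v\}\times[t,t+t_0]$ lies in $C_a$. Thus $\varphi(a)\geq g(v,t+t_0)\geq\frac12g(O,t_0)$ for $a$ near $a_0$.

Lemma \ref{Loj} now gives $\varphi>c\,\omega^N$ on $A$. So for every $a\in A$ there are $z\in C_a$ and an index $i$ with
$$-g_i(z)>c\,\omega(a)^N>c\,2^{-N}\omega(z)^N.$$
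The regular function $F_i=-2^Ng_i/(c\,\omega^N)$ satisfies $F_i(a)\leq0$ and $F_i(z)>1$, whence $F_i(C_a)\supseteq[0,1]$.

For each $i$, apply Lemma \ref{cut} to $F_i$ and to the family of those $C_a$ for which $F_i(C_a)\supseteq[0,1]$. Let $Y$ be the union of the resulting sets. It meets every $C_a$, which gives (1), and it lies in $U$, which gives (2). The sets $Y_b$ and $A_b$ are finite, and by (1) and (2) they are empty for the same $b$. This gives (3).
\smallskip

\emph{The case $e\geq2$.} Apply Lemma \ref{generic} to the sets $\Gamma_{(b,t)}=A_b\times\{t\}$, which have dimension at most $e-1$. For almost every $q\in\calP_{p+1}$ we get
$$\dim(A_b\cap\{q=t\})<e-1\qquad\mbox{for all }b,t.$$
A set of full measure spans $\calP_{p+1}$, so this space has a basis $q_1,\dots,q_J$ made of such polynomials.

For $z\in M$ let $\lambda_j(z)$ be the norm of the restriction of $d_zq_j$ to $\ker d_z\pi$. The $\lambda_j$ are continuous and semialgebraic. They have no common zero, because the span of the $q_j$ contains the linear forms. Put
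$$M^j=\{z\in M\ |\ \lambda_j(z)>0\},\qquad A^j=\{a\in A\ |\ \lambda_j(a)=\max_i\lambda_i(a)\}.$$
The sets $A^j$ are closed in $\Omega$ and cover $A$, and $A^j\subseteq M^j$. On $M^j$ the map $(\pi,q_j)$ has constant rank and fibers of dimension $e-1$. These fibers meet $A^j$ in sets of dimension less than $e-1$.

By induction there is a set $Y^j$ satisfying (1), (2) and (3) for $A^j$ and $(\pi,q_j)$. Then (1) and (2) hold for $\pi$ as well. So does (3), by the fiber dimension formula for $q_j$ on $Y^j_b$ and on $A^j_b$. We take $Y=\bigcup_jY^j$.
\end{proof}

\section{Main theorems}

We begin with the case without parameters, in which $X$ may be singular or empty.

\begin{teo}\label{global}
Let $A\subset\R^n$ be a closed semialgebraic set of positive codimension, and let $X\subseteq A$ be an algebraic set. Let $\varepsilon\geq0$ be a continuous semialgebraic function on $A$ which is positive outside $X$. Then there is an algebraic set $Y\supseteq X$ with $\dim Y=\dim A$ such that the balls $\ol B(a,\varepsilon(a))$, $a\in A$, all meet $Y$ and together cover $Y$.

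In particular, if $X$ is nonsingular, then for every $s\geq1$ the set $A$ is weakly $s$-equivalent along $X$ to an algebraic set of the same dimension.
\end{teo}
\begin{proof}
Apply Theorem \ref{relative} to $A\setminus X$, with $Z=X$, $M=\Omega$ and $\pi$ constant, and add $X$ to the resulting set. For the last statement take $\varepsilon=\min\{\rho^\sigma,\rho/2\}$ with an integer $\sigma>s$.
\end{proof}

If $X$ is linear, we may instead take $\pi=\rho$ and the set $A\cap\{0<\rho\leq r_0\}$, whose fibers are nowhere dense when $r_0$ is small. This gives $D(A\cap\{\rho=r\},Y\cap\{\rho=r\})\leq r^\sigma$ for $0<r\leq r_0$.

From now on $X$ is nonsingular. Let $I(A)$ be the union, over all normal spheres $S$, of the interior of $A\cap S$ relative to $S$. It is semialgebraic if $A$ is.

\begin{teo}\label{criterion}
For a closed semialgebraic set $A\subseteq\R^n$ containing $X$, the following are equivalent:
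\begin{enumerate}
\item for every $s\geq1$ there is an algebraic set $Y$ which is $s$-equivalent to $A$ along $X$;
\item there are an algebraic set $Z$ and a neighborhood $\calN$ of $X$ such that
$$I(A)\cap\calN\subseteq Z\cap\calN\subseteq A.$$
\end{enumerate}
When they hold, $Y$ can be chosen so that $\dim(Y\cap S)=\dim(A\cap S)$ for all normal spheres $S$ in a neighborhood of $X$.
\end{teo}
\begin{proof}
(2) $\Rightarrow$ (1). We may assume that $X\subseteq Z$. The closure of the semialgebraic set $(I(A)\setminus Z)\cup(Z\setminus A)$ misses $X$, so we may take $\calN$ to be its complement. Let
$$\tau_0(x)=\tfrac12\min\{1,\tau(x),d(x,\R^n\setminus\calN)\},\qquad T_0=\{z\in T\ |\ \rho(z)\leq\tau_0(\xi(z))\}.$$
Then $T_0$ is a closed semialgebraic neighborhood of $X$ contained in $\calN$.

Take $M=T\setminus Z$, $\pi=(\xi,\rho)$ and $A'=(A\cap T_0)\setminus Z$. Since $I(A)\cap T_0\subseteq Z$, the fibers of $A'$ have empty interior in the fibers of $\pi$, and so have smaller dimension. Let $Y'$ be given by Theorem \ref{relative} for $A'$ and $\varepsilon=\rho^\sigma$, where $\sigma>s$ is an integer. The set $Y=Y'\cup Z$ is algebraic. For $S=S(x,r)$ with $r\leq\tau_0(x)$ we have
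$$A\cap S=(A'\cap S)\cup(Z\cap S),\qquad Y\cap S=(Y'\cap S)\cup(Z\cap S).$$
Hence these two sets have the same dimension and $D(A\cap S,Y\cap S)\leq r^\sigma$.
\smallskip

(1) $\Rightarrow$ (2). For each $s$ let $Y_s$ be an algebraic set $s$-equivalent to $A$ along $X$. If $k=1$, then $S(x,r)$ consists of two points at distance $2r$. So $A=Y_1$ near $X$, and we take $Z=Y_1$.

Assume $k\geq2$. By noetherianity, there is a smallest one among the Zariski closures of the sets $I(A)\cap\calN$, where $\calN$ runs over the semialgebraic neighborhoods of $X$. Call it $Z$. We must show that $Z\subseteq A$ near $X$.

\textbf{Claim:} each irreducible component $W$ of $Z$ lies in $Y_s$ for all large $s$.

For $z\in I(A)$ let $S_z$ be the normal sphere through $z$. Let $\mu(z)>0$ be the supremum of the $t\leq\rho(z)$ such that $S_z\cap B(z,t)\subseteq A$. Partition $I(A)\cap W$ into finitely many Nash cells on which $\mu$ is continuous. By the choice of $Z$, the set $I(A)\cap W\cap\calN$ is Zariski dense in $W$ for every $\calN$. So some cell $E$ with $\dim E=\dim W$ has a point $x_0\in X$ in its closure.

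Along a semialgebraic curve in $E$ tending to $x_0$ we eventually have $\mu>\rho^\alpha$, for some integer $\alpha\geq1$. Thus the open subset $E'=\{z\in E\ |\ \mu(z)>\rho(z)^\alpha\}$ of $E$ accumulates at $x_0$. Let $s\geq\alpha$. As $z\in E'$ tends to $x_0$, all points of the cap $S_z\cap B(z,\rho(z)^\alpha)\subseteq A$ lie within $o(\rho(z)^\alpha)$ of $Y_s\cap S_z$. Lemma \ref{porous} then forces $S_z\subseteq Y_s$ for $z\in E'$ near $x_0$. So $Y_s$ contains a non-empty open subset of $E$. Such a subset is Zariski dense in $W$, and the Claim follows.

If $Z\setminus A$ accumulated at a point of $X$, it would contain a semialgebraic curve tending to that point. Along this curve $d(z,A)>\rho(z)^\beta$ for some $\beta$. By the Claim the curve lies in $Y_s$ for some $s\geq\beta$, contradicting the $s$-equivalence of $Y_s$ and $A$.
\end{proof}

For the rest of the paper $X=\R^m\times\{O\}$. A \emph{cone along $X$} is a closed set $C\supseteq X$ such that $(x,y)\in C$ implies $(x,ty)\in C$ for all $t>0$. The \emph{normal cone} of a closed set $A\supseteq X$ consists of the limits of the sequences $(x_i,t_iy_i)$ with $(x_i,y_i)\in A$, $y_i\to O$ and $t_i>0$. It is a cone along $X$, and every cone along $X$ is its own normal cone. We can now answer the question of \cite{FFW-semi}.

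\begin{teo}\label{cones}
Let $C$ be a semialgebraic cone along $X$ and let $E=\{x\ |\ \dim C_x=k\}$. The following are equivalent:
\begin{enumerate}
\item for every $s\geq1$, $C$ is $s$-equivalent along $X$ to an algebraic set;
\item $C$ is pointwise $1$-equivalent along $X$ to an algebraic set;
\item $E$ is algebraic (possibly empty) and $C_x=\R^k$ for all $x\in E$.
\end{enumerate}
Whether or not these hold, if $\dim C<n$, then for every $s\geq 1$ there is an algebraic set of the same dimension which is weakly $s$-equivalent to $C$ along $X$ and has normal cone $C$.
\end{teo}
\begin{proof}
Clearly (1) implies (2). Let $Y$ be an algebraic set as in (2). Then $C_x$ is the tangent cone of $Y_x$ at $O$. If $Y_x=\R^k$, then $C_x=\R^k$; otherwise $\dim C_x\leq\dim Y_x<k$. Thus $E=\{x\ |\ Y_x=\R^k\}$, which is algebraic, and (3) holds. If (3) holds, Theorem \ref{criterion} applies with $Z=E\times\R^k$ and gives (1).

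The last assertion follows from Theorem \ref{global}. Indeed, moving the points $(x_i,y_i)$ by $o(\|y_i\|)$ does not change the limit of $(x_i,t_iy_i)$, so weakly $1$-equivalent sets have the same normal cone.
\end{proof}

\begin{rem}
For $m=k=2$, the cone $C=\{x_2y_1=x_1y_2,\ y_1^2\leq y_2^2\}$ has codimension one. Its fiber over $O$ has interior points but is not $\R^2$. So $C$ is not even pointwise $1$-equivalent to an algebraic set.

This cannot happen along a stratum $X$ of a semialgebraic Whitney stratification of a closed set $A$ with $\dim A<n$. Near $X$ the map $(\xi,\rho)$ is a submersion on the other strata \cite{Ma}, so $I(A)$ is empty there. The fibers of the normal cone have dimension at most $\dim A-m<k$ (see \cite{H} and \cite[\S 4]{CM}). Hence both $A$ and its normal cone are $s$-equivalent along $X$ to algebraic sets, for all $s$.
\end{rem}

We turn to semianalytic sets. The link with the previous results is the following lemma, in which the total space of the family need not be closed.

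\begin{lem}\label{germs}
Let $\{\Sigma_c\}_{c\in\R^J}$ be a semialgebraic family of closed subsets of $\R^k$ containing $O$, with $\dim_O\Sigma_c<k$. For every $s\geq1$ there is a polynomial $Q(c,y)$ such that, for all $c$, the set $V(Q(c,\cdot))$ is $s$-equivalent to $\Sigma_c$ and has the same dimension at $O$.
\end{lem}
\begin{proof}
Let $\Sigma\subseteq\R^J\times\R^k$ be the total space. Choose a semialgebraic function $r(c)>0$ such that $\Sigma_c\cap\{\|y\|=t\}$ has dimension less than $k-1$ for $0<t\leq r(c)$. By Hardt's theorem, $\R^J$ is a finite disjoint union of locally closed semialgebraic sets $B_i$ such that $\Sigma\cap(B_i\times\R^k)$ is closed in $B_i\times\R^k$. Refining the partition and then decreasing $r$, we may assume that $r$ is continuous on each $B_i$ and that $r(c)\leq d(c,\ol{B_i}\setminus B_i)$ there.

The set $A=\{(c,y)\in\Sigma\ |\ \|y\|\leq r(c)\}$ is closed, since a limit of its points over $B_i$ either lies over $B_i$ or has $y=O$. Its fibers have the same germs at $O$ as those of $\Sigma$, and $I(A)=\emptyset$ with respect to $\R^J\times\{O\}$. Let $Q$ be an equation of the set given by Theorem \ref{criterion}. The dimension of a fiber at $O$ is determined by the dimensions of its traces on small spheres, so it is preserved.
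\end{proof}

\begin{notation}\label{semian}
Let $A$ be a closed semianalytic subset of a neighborhood of $O$, containing $X$ there. On a small open box $\Delta=\Delta_1\times\Delta_2\subset\R^m\times\R^k$ centered at $O$ we write
$$A=\bigcup_jA^j,\qquad A^j=\{g_{j1}\geq0,\dots,g_{jl}\geq0\},$$
with $g_{ji}$ analytic near $\ol\Delta$. Thus $A=\{G\leq0\}$, where $G=\min_j\max_i(-g_{ji})$. We denote by $T^Ng$ the Taylor polynomial of order $N$ of $g$ in the variables $y$ only. Its coefficients are analytic in $x$, and $g-T^Ng=O(\|y\|^{N+1})$ uniformly in $x$.
\end{notation}

\begin{teo}\label{an-pointwise}
Let $A$ be as in Notation \ref{semian}, with $\dim_OA_x<k$ for all $x\in\Delta_1$. For every $s\geq1$ there is a polynomial in $y$, with coefficients analytic on $\Delta_1$, whose zero set $Y$ satisfies
$$Y_x\sim_sA_x\quad\mbox{and}\quad\dim_OY_x=\dim_OA_x\qquad\mbox{for all }x\in\Delta_1.$$
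\end{teo}
\begin{proof}
For a linear map $L\colon\R^k\to\R^k$ let $S_L(a,t)=\{y\in a+\ker L\ |\ \|y-a\|=t\}$. Call $L$ \emph{finite} on $A_x$ if its fibers on a neighborhood of $O$ in $A_x$ are finite. By Proposition \ref{noether}, the least rank of such a map is $\dim_OA_x$. Call $L$ \emph{$\sigma$-thin} on a set $W\subseteq\R^k$ if, for every $a\in\R^k\setminus\{O\}$ near $O$, there is $t\in(0,\|a\|^\sigma]$ with $S_L(a,t)\cap W=\emptyset$. We first show that finiteness can be read from a jet of the $g_{ji}$ whose order is independent of $x$. The functions $h_1,h_2,h_3$ below are globally subanalytic.

Let $h_1(x,L,r)$ be the supremum of the $t\in(0,r]$ for which there is $a\in A_x$ with $\|a\|=r$ such that $S_L(a,t')$ meets $A_x$ for all $t'\in(0,t]$. Set $h_1=0$ if there is no such $t$. Choose an integer $\sigma>s$ larger than the exponent given for $h_1$ by Proposition \ref{uniform}. If $L$ is $\sigma$-thin on $A_x$, then $h_1\leq r^\sigma$ for small $r$, and so $h_1=0$ for small $r$. By curve selection, each $a\in A_x\setminus\{O\}$ near $O$ is then isolated in its fiber. Hence $L$ is finite on $A_x$.

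Put $G^+=\max\{G,0\}$ and, with the convention $\min\emptyset=1$,
\begin{align*}
h_2(x,r)&=\min\{G^+(x,y)\ |\ \|y\|=r,\ d(y,A_x)\geq r^\sigma\},\\
h_3(x,L,r)&=\inf_{\|a\|=r}\ \sup_{0<t\leq r^\sigma}\ \min\{G^+(x,y)\ |\ y\in S_L(a,t)\}.
\end{align*}
The function $h_2$ is positive. If $L$ is finite on $A_x$ and $r$ is small, then the supremum in $h_3$ is a positive lower semicontinuous function of $a$, so $h_3>0$. By Proposition \ref{uniform} there is an integer $N$, independent of $x$ and $L$, such that $h_2>r^{N-1}$ for small $r$, and such that $h_3>r^{N-1}$ for small $r$ whenever $L$ is finite on $A_x$.

Let $c(x)\in\R^J$ be the list of the coefficients of the polynomials $T^Ng_{ji}(x,\cdot)$. For any $c\in\R^J$, define $G_c(y)$ by the formula for $G$, using the polynomials with coefficients $c$ in place of the $g_{ji}$. Let
$$W_c=\{y\in\R^k\ |\ G_c(y)\leq\|y\|^N\}.$$
For each $x$ we have, near $O$,
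$$A_x\subseteq W_{c(x)}\subseteq\{y\ |\ G(x,y)\leq2\|y\|^N\}.$$
The bound on $h_2$ shows that $d(y,A_x)\leq\|y\|^\sigma$ on $W_{c(x)}$ near $O$. The bound on $h_3$ shows that a map which is finite on $A_x$ is $\sigma$-thin on $W_{c(x)}$. The converse holds by the choice of $\sigma$.

Now choose, semialgebraically in $c$, a map $L_c$ of least rank among those which are $\sigma$-thin on $W_c$. Such maps exist, since the identity is one. We have just seen that $\rk L_{c(x)}=\dim_OA_x$. If $\rk L_c=k$, put $\Sigma_c=\{O\}$. Otherwise choose, again semialgebraically, one point in each connected component of each fiber of $L_c|_{W_c}$. Let $\Sigma_c$ be the closure of the set formed by $O$ and the chosen points. Then $\dim\Sigma_c\leq\rk L_c$.

Let $c=c(x)$, so that $\Sigma_c\subseteq W_c$. For $a\in A_x\setminus\{O\}$ near $O$, thinness confines the component of $a$ in its fiber of $L_c|_{W_c}$ to $B(a,\|a\|^\sigma)$. So this ball contains a point $a'\in\Sigma_c$ with $L_c(a')=L_c(a)$. By Proposition \ref{horn} we get $\Sigma_c\sim_sA_x$. Since $L_c$ is finite on $A_x$, we also get $\dim_O\Sigma_c\geq\dim_OA_x$, and therefore equality.

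Finally let $Q$ be given by Lemma \ref{germs} for the family $\{\Sigma_c\}$. Then $Q(c(x),y)$ is the required polynomial.
\end{proof}

\begin{rem}\label{nash}
If the Taylor coefficients of the $g_{ji}$ along $X$ are Nash functions of $x$, then the family $\{\Sigma_{c(x)}\}$ is semialgebraic in $x$. Extend it by $\{O\}$ outside $\Delta_1$ and apply Lemma \ref{germs} to it directly. This shows that $Y$ can be taken algebraic.
\end{rem}

\begin{teo}\label{an-weak}
Let $A$ be as in Notation \ref{semian}, with $d=\dim_OA<n$. For every $s\geq1$ there is $Q\in\R\{x\}[y]$ such that $\dim_OV(Q)=d$ and, in a neighborhood of $O$, the sets $V(Q)$ and $A$ are weakly $s$-equivalent along $X$.
\end{teo}
\begin{proof}
We work near $O$, shrinking the neighborhood when needed. Take coordinates $(w,\zeta)$ and polynomials $\chi_i$ as in Proposition \ref{noether}, of degrees at most $\delta$. These coordinates need not be related to $(x,y)$. Fix an integer $\sigma>s$. By \L ojasiewicz' inequality there is an integer $N\geq\sigma$ such that
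$$G(z)\leq3\|y\|^{2N}\quad\Longrightarrow\quad d(z,A)\leq\|y\|^\sigma.$$

Fix $j$ and put $u_i=\eta\,(T^{2N}g_{ji}+2\|y\|^{2N})$ for $i=1,\dots,l$, where the constant $\eta>0$ is so small that $\sum|u_i|\leq1/2$. Then
\begin{equation}\label{sandwich}
g_{ji}+\|y\|^{2N}\leq u_i/\eta\leq g_{ji}+3\|y\|^{2N}.
\end{equation}
Let $K=2\delta(2N+1)+2$. Outside $X$ define
$$F_i=\frac{T^K(\chi_i^2)}{\|y\|^K}=\frac{\chi_i^2}{\|y\|^K}+O(\|y\|),\qquad i=1,\dots,n-d.$$
With $P$ as in Lemma \ref{pecker} and $\lambda\in(1,2)^{n-d}$, let
$$Y^j_\lambda=\{z\notin X\ |\ P(u(z),F_1(z)-\lambda_1)=0,\ \ F_i(z)=\lambda_i\mbox{ for }i\geq2\}.$$
On $Y^j_\lambda$ all the $u_i$ are non-negative. So \eqref{sandwich} gives $d(z,A)\leq\|y\|^\sigma$ there.

Conversely, let $a\in A^j\setminus X$ be near $O$, and put $r=\rho(a)$ and $t=r^{2N+1}$. Among $\delta+1$ equally spaced points of $[\zeta_i(a),\zeta_i(a)+t]$, one is at distance at least $t/2\delta$ from every complex root of $\chi_i(w(a),\cdot)$. Write it as $\zeta_i(a)+t_i$. There $|\chi_i|\geq(t/2\delta)^\delta$, and $t_i>0$ because $\chi_i(a)=0$. Consider the box
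$$\Pi=\{w=w(a),\ \ \zeta_i(a)\leq\zeta_i\leq\zeta_i(a)+t_i\mbox{ for all }i\}.$$
On $\Pi$ we have $r/2\leq\|y\|\leq2r$ and $g_{ji}\geq-Cr^{2N+1}$, with $C$ independent of $a$. So by \eqref{sandwich} all the $u_i$ are non-negative on $\Pi$, and $\theta\circ u$ is a continuous function on $\Pi$ with values in $[0,1]$.

Since $\chi_i$ depends only on $(w,\zeta_i)$, we have $F_i<1$ on the face $\zeta_i=\zeta_i(a)$. By the choice of $K$, we have $F_i>3$ on the opposite face. The Poincar\'e--Miranda theorem gives a point of $\Pi$ where $F_1=\lambda_1+\theta\circ u$ and $F_i=\lambda_i$ for $i\geq2$. This point belongs to $Y^j_\lambda$, lies within $r^\sigma$ of $a$, and has the same coordinates $w$ as $a$.

The subanalytic set $\{(z,\lambda)\ |\ z\in Y^j_\lambda\}$ has finite fibers over $z$, because $P$ is monic. Hence it has dimension at most $n$, and we can choose $\lambda$ so that $\dim Y^j_\lambda\leq d$ for all $j$. Let $Y=X\cup\bigcup_jY^j_\lambda$. Clearing denominators and taking sums of squares and products, we write $Y=V(Q)$ with $Q\in\R\{x\}[y]$.

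We have shown that $Y$ is weakly $s$-equivalent to $A$ along $X$, and $\dim Y\leq d$ since $X\subseteq A$. Moreover, the image under $w$ of any neighborhood of $O$ in $Y$ contains the image of a neighborhood of $O$ in $A$. As $w$ has finite fibers on $A$, this gives $\dim_OY=d$.
\end{proof}

\begin{rem}
The last two theorems cannot be improved to the uniform notion of Definition \ref{def} (1). Let $\phi(y)=(y_1,y_1y_2,y_1y_2e^{y_2})$ be Osgood's map, and let $A=X\cup\{x=\phi(y)\}\subset\R^3\times\R^2$. This set satisfies the hypotheses of both theorems. Suppose that $Y=V(Q)$, with $Q\in\R\{x\}[y]$, is $1$-equivalent to $A$ along $X$ near $O$. Then, for a small punctured disc $B^*$ around $O$ and for $x$ near $O$, the set $Y_x$ meets $B^*$ exactly when $x\in\phi(B^*)$. The first condition is semianalytic in $x$ \cite[Theorem 2.2]{BM}. The second is not, because the germ of $\phi(B^*)$ at $O$ has dimension $2$ and lies in no proper analytic germ.
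\end{rem}

\end{document}
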